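# A short proof of the local Langlands correspondence for disconnected tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaletha proved his refined local Langlands conjecture for all rigid inner forms of $T\rtimes A$, where $T$ is a torus and $A$ is a finite group. We give a short proof whose arithmetic input is the theory of connected tori. A three-line cocycle identity shows that the twisted transfer factor is a character $\kappa$ of the fibre product of the group with the centralizer of the parameter. The correspondence is twisting by $\kappa$ followed by induction. The endoscopic character identity is Frobenius's formula for the representation induced from $\kappa$.

## 1. Introduction

### The theorem

Let $F$ be a local field of characteristic zero, with Weil group $W$. Let $T$ be an $F$-torus, $A$ a finite group acting on $T$ by $F$-automorphisms, and $Z\subset T^A$ a finite $F$-subgroup. Put
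$$X=X_*(T)\subset \bar X=X_*(T/Z),\qquad \hat T=\operatorname{Hom}(X,\mathbb C^\times),\qquad \hat{\bar T}=\operatorname{Hom}(\bar X,\mathbb C^\times).$$
The coboundary of an element $t$ is $dt(\sigma)=\sigma(t)/t$. For $s\in\hat{\bar T}$, the symbol $ds$ means the coboundary of the image of $s$ in $\hat T$.

Let $\mathcal E$ be the Galois gerbe of [K16], and let $z\in Z^1(\mathcal E,Z\to T)$ be a rigid cocycle. The corresponding rigid inner form of $T\rtimes A$ has group of $F$-points
$$G=\{t\rtimes a\in T(\bar F)\rtimes A:\ dt=a(z)/z\}.$$
This is an extension of the stabilizer $A^{[z]}$ of the class of $z$ by $T(F)$. Only $A^{[z]}$ enters the conjecture, so we replace $A$ by $A^{[z]}$.

A *parameter* is a continuous cocycle $\phi:W\to\hat T$. The group $\hat G=\hat{\bar T}\rtimes A$ acts on parameters from the right by conjugation:
$$\phi^x=a^{-1}(\phi)/ds\qquad\text{if }x^{-1}=s\rtimes a^{-1}.$$
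Let $S_\phi$ be the stabilizer of $\phi$, written $\tilde S_\phi^{+,[z]}$ in [K22], and let $S_0=S_\phi\cap\hat{\bar T}$. The class of $z$ determines a character $\zeta$ of $\pi_0(S_0)$. Let $\operatorname{Irr}(S_\phi,\zeta)$ be the set of irreducible representations of $S_\phi$ on which $S_0$ acts by $\zeta$. They factor through $\pi_0(S_\phi)$. Let $\chi_\phi$ be the character of $T(F)$ attached to $\phi$.

**Theorem** (Kaletha [K22, §5.6 and §8]). *There is a unique assignment $(\phi,\rho)\mapsto\pi_{\phi,\rho}$, for $\rho\in\operatorname{Irr}(S_\phi,\zeta)$, with the following properties.*

1. *It induces a bijection from the conjugacy classes of pairs $(\phi,\rho)$ onto the irreducible admissible representations of $G$. For fixed $\phi$, it is a bijection onto those whose restriction to $T(F)$ contains $\chi_\phi$. Tempered parameters correspond to tempered representations.*
2. *If $z=1$, then $\pi_{\phi,\rho}$ is generic if and only if $\rho=1$.*
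3. *Let $\tilde s\in S_\phi$, let $\mathfrak z$ be any $z$-pair for the endoscopic datum of $(\phi,\tilde s)$, and let $f^{\mathfrak z}$ be the transfer of $f\in C_c^\infty(G)$ for the normalized transfer factor. Then*
$$S\Theta_{\phi^{\mathfrak z}}(f^{\mathfrak z})=\sum_\rho \operatorname{tr}\rho(\tilde s)\,\operatorname{tr}\pi_{\phi,\rho}(f).$$

*The assignment depends on no auxiliary choices. It comes from a canonical isomorphism between the two central extensions of $\operatorname{Stab}_A(\chi_\phi)$ by $\mathbb C^\times$ defined by $(G,\chi_\phi)$ and $(S_\phi,\zeta)$.*

The terms in part 3 are recalled in §5.

### Earlier proofs

Kaletha's proof has three stages.

- He extends the Kottwitz–Shelstad duality for hypercohomology of complexes of tori [KS, A.3] to the gerbe $\mathcal E$. He proves it independent of choices by comparing explicit towers of gerbes [K22, §§5.1–5.2].
- He chooses sections of the two central extensions and compares their 2-cocycles [K22, §8.2].
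- He evaluates the two sides of the character identity separately, using orthogonality relations for projective characters [K22, §§8.4–8.5, Appendix C].

The simplest earlier construction I know is Luo's [Lu], written for pure inner forms and recalled in [KM, §5.1]. It removes the sections from the second stage. It still rests on hypercohomology duality, and its character identities come from its agreement with Kaletha's construction. Dillery [D] carries the first stage over to function fields by Kaletha's method.

### What is new

The theorem is Kaletha's, and the contribution here is the proof.

- One cocycle identity (Proposition 2) gives both the isomorphism of extensions and its compatibility with conjugation of parameters. No hypercohomology groups, duality theorem for complexes, or factor sets on $A$ are needed.
- One induced representation (Proposition 3) gives the character identity, with no projective character theory. We treat every $z$-pair, whereas [K22, §8.5] computes with one convenient choice.
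- Independence of choices follows from functoriality and one universal example (Proposition 5), with no computation inside the gerbe.

From [K22] we use definitions only. The two theorems about connected tori that we quote are stated in §2. Both are needed to formulate the conjecture.

Several ideas are borrowed. The map $\Phi$ below is from [KS, A.3]. Using one cocharacter $\lambda$ for all $a\in A$ occurs within the computation of [K22, §8.2], and induction from fibre products occurs in [K22, §7.2]. Our twist $\kappa\otimes\rho$ is a form of Luo's relation between representations. The universal torus of §6 comes from [K16]. A related viewpoint is the Langlands correspondence for tori as a duality of Picard groupoids [Zh, §3.2], [Fu].

## 2. Connected tori

The group $A$ plays no role in this section.

Fix the auxiliary data of [K16, §§4.4–4.5], which also enter the definition of the transfer factor. They consist of an exhaustive tower of finite Galois extensions $K/F$, sections $e:\operatorname{Gal}(K/F)\to W_{K/F}$, and a system of root maps. The sections $e,e'$ for consecutive fields $K\subset K'$ are compatible in the following sense. There are lifts $\tilde\sigma\in\operatorname{Gal}(K'/F)$ of the elements $\sigma\in\operatorname{Gal}(K/F)$ such that $e'(\tilde\sigma)$ lifts $e(\sigma)$, and $e'(\tau\tilde\sigma)=e'(\tau)e'(\tilde\sigma)$ for $\tau\in\operatorname{Gal}(K'/K)$.

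Take $K$ in the tower splitting $T$. For $w\in W$, define $h(\sigma,w)$ and $c(\tau,\sigma)$ in $K^\times$ by the following equations in $W_{K/F}$:
$$e(\sigma)\,w=h(\sigma,w)\,e(\sigma w),\qquad e(\tau)e(\sigma)=c(\tau,\sigma)\,e(\tau\sigma).$$

Let $M=M(T)=\bigoplus_{w\in W}X$ be the group of 1-chains. Write $\xi[w]$ for $\xi\in X$ placed in the summand $w$. Define homomorphisms $\partial:M\to X$, $\ \Phi:M\to T(\bar F)$, and $\langle\phi,\cdot\rangle:M\to\mathbb C^\times$ by
$$\partial(\xi[w])=w^{-1}\xi-\xi,\qquad \Phi(\xi[w])=\prod_{\sigma\in \operatorname{Gal}(K/F)}(\sigma\xi)\big(h(\sigma,w)\big)^{-1},\qquad \langle\phi,\xi[w]\rangle=\phi(w)(\xi).$$
They are functorial in $T$. Directly from the definitions,
$$\langle ds,\mu\rangle=s(\partial\mu).\tag{1}$$
Elements of $\ker\partial$ are called *cycles*. Let $\Lambda\subset\bar X$ be the kernel of the norm $N_{K/F}$.

We quote the following two theorems.

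**(L) Langlands' correspondence for tori** ([La]; see [KS, A.3] for this form). *The map $\Phi$ sends the cycles onto $T(F)$. The formula*
$$\chi_\phi(\Phi\mu)=\langle\phi,\mu\rangle^{-1}\qquad(\partial\mu=0)$$
*defines an isomorphism $\phi\mapsto\chi_\phi$ from $H^1(W,\hat T)$ onto the group of continuous characters of $T(F)$. Bounded parameters correspond to unitary characters.*

On cycles, $\Phi$ is the reciprocal of the transfer $H_1(W_{K/F},X)\to H_1(K^\times,X)=T(K)$ used by Langlands. This accounts for the inverse in the formula.

**(T) The Tate–Nakayama isomorphism for $\mathcal E$** ([K16, §4.2, Lemma 4.7, Theorem 4.8, Corollary 5.4]). *The auxiliary data give a homomorphism $\Lambda\to Z^1(\mathcal E,Z\to T)$, $\lambda\mapsto z_\lambda$, functorial in the pair $Z\subset T$. It induces an isomorphism of finite groups $\Lambda/\partial M\to H^1(\mathcal E,Z\to T)$, and this isomorphism is independent of the data. For $\lambda\in\Lambda\cap X$, the cocycle $z_\lambda$ is inflated from*
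$$z_\lambda(\tau)=\prod_{\sigma\in \operatorname{Gal}(K/F)}(\tau\sigma\lambda)\big(c(\tau,\sigma)\big).$$
*The character $\zeta$ attached to $z_\lambda$ is $s\mapsto s(\lambda)$.*

Parts (a) and (b) of the next lemma are known [KS, A.3], [K22, §5.2]. We include their proofs.

**Lemma 1.**

(a) *$\Phi$ does not depend on the field $K$ in the tower.*

(b) *$d\Phi(\mu)=z_{\partial\mu}$ for all $\mu\in M$.*

(c) *If $\lambda\in\Lambda$ and $t\in T(\bar F)$ satisfy $z_\lambda=dt$, there is $\mu\in M$ with $\partial\mu=\lambda$ and $\Phi\mu=t$. The number $\langle\phi,\mu\rangle$ does not depend on the choice of $\mu$.*

*Proof.* (a) Let $K\subset K'$ be consecutive, and let $h'$ be the function $h$ for $K'$. The element $k=e'(\tilde\sigma)\,w\,e'(\widetilde{\sigma w})^{-1}\in W_{K'/K}$ lifts $h(\sigma,w)$. Compatibility of the sections gives $h'(\tau\tilde\sigma,w)=e'(\tau)\,k\,e'(\tau k)^{-1}$ for $\tau\in\operatorname{Gal}(K'/K)$. The product of these elements over $\tau$ is the transfer of $k$. It equals $h(\sigma,w)$, because the transfer $W_{K'/K}^{\rm ab}=K^\times\to K'^\times$ is the inclusion.

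(b) Computing $e(\tau)e(\sigma)w$ in two ways gives
$$h(\tau\sigma,w)/\tau h(\sigma,w)=c(\tau,\sigma w)/c(\tau,\sigma).$$
Apply $\tau\sigma\xi$ and multiply over $\sigma$. The left side becomes $d\Phi(\xi[w])(\tau)$, and the right side becomes $z_{w^{-1}\xi-\xi}(\tau)$.

(c) By (T), $\lambda=\partial\mu$ for some $\mu$. By (b), $t/\Phi\mu\in T(F)$, so by (L) we can add a cycle to $\mu$ to get $\Phi\mu=t$. Two choices differ by a cycle $\nu$ with $\Phi\nu=1$, and then $\langle\phi,\nu\rangle=\chi_\phi(1)^{-1}=1$. ∎

## 3. The cocycle identity

By (T), we can write $z=z_\lambda\,dy$ with $y\in T(\bar F)$. Conjugation by $y$ carries $G$ onto the group defined by $z_\lambda$. It changes neither $\zeta$ nor the transfer factor (see §5). So we assume $z=z_\lambda$, taking $\lambda=0$ if $z=1$.

Let $g=t\rtimes a\in G$. Then $dt=z_{a\lambda-\lambda}$, so Lemma 1(c) gives $\mu\in M$ with
$$\partial\mu=a\lambda-\lambda,\qquad\Phi\mu=t.$$
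Call $\mu$ a *chain for $g$*. If $\mu'$ is a chain for $g'$, then $\mu+a\mu'$ is a chain for $gg'$.

For $(g,x)$ in the fibre product $G\times_A\hat G$, write $x^{-1}=s\rtimes a^{-1}$ and define
$$\kappa_\phi(g,x)=\frac{s(\lambda)}{\langle\phi,\mu\rangle}.\tag{2}$$
By Lemma 1(c), this does not depend on the chain $\mu$ for $g$.

**Proposition 2.** *For $(g,x)$ and $(g',x')$ in $G\times_A\hat G$,*
$$\kappa_\phi(gg',xx')=\kappa_\phi(g,x)\,\kappa_{\phi^x}(g',x').$$

*Proof.* We have $(xx')^{-1}=s'\,a'^{-1}(s)\rtimes(aa')^{-1}$ and $a'\lambda=\lambda+\partial\mu'$. Hence
$$\kappa_\phi(gg',xx')=\frac{s'(\lambda)\,s(a'\lambda)}{\langle\phi,\mu+a\mu'\rangle}=\frac{s(\lambda)}{\langle\phi,\mu\rangle}\cdot\frac{s'(\lambda)\,s(\partial\mu')}{\langle\phi,a\mu'\rangle}.$$
By (1), $\langle\phi,a\mu'\rangle/s(\partial\mu')=\langle\phi^x,\mu'\rangle$. ∎

In particular, $\kappa_\phi$ restricts to a **character** $\kappa$ of the group $P=G\times_AS_\phi$. By (L) and (T),
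$$\kappa|_{T(F)\times S_0}=\chi_\phi\boxtimes\zeta^{-1}.\tag{3}$$
Now let $p\in P$ and $q=(r,x)\in G\times_A\hat G$. Applying Proposition 2 to both sides of $p\cdot q=q\cdot(q^{-1}pq)$ gives
$$\kappa_{\phi^x}(q^{-1}pq)=\kappa_\phi(p).\tag{4}$$

## 4. The correspondence

The isomorphism in (L) is $A$-equivariant. So the image of $S_\phi$ in $A$ is the stabilizer $A_\phi$ of $\chi_\phi$. Let $G_\phi\subset G$ be the preimage of $A_\phi$. Then
$$P/T(F)=S_\phi,\qquad P/S_0=G_\phi.$$

Thus $\operatorname{Irr}(S_\phi,\zeta)$ is the set of irreducible representations of $P$ on which $T(F)\times S_0$ acts by $1\boxtimes\zeta$. Likewise, $\operatorname{Irr}(G_\phi,\chi_\phi)$ is the set of those on which it acts by $\chi_\phi\boxtimes1$. By (3), the map $\rho\mapsto\kappa\otimes\rho$ is a bijection from the first set to the second. Define
$$\pi_{\phi,\rho}=\operatorname{Ind}_{G_\phi}^G(\kappa\otimes\rho).$$

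The two central extensions in the theorem are the push-outs of $G_\phi$ along $\chi_\phi$ and of $S_\phi$ along $\zeta$. The formula
$$[g]\longmapsto\kappa(g,x)\,[x]\qquad\big((g,x)\in P\big)\tag{5}$$
defines a $\mathbb C^\times$-equivariant map between them, by (3). It is an isomorphism of extensions because $\kappa$ is a character. Pulling $\rho$ back along it gives $\kappa\otimes\rho$.

**Proof of part 1.** The subgroup $T(F)$ is abelian, normal and of finite index in $G$. By Clifford theory, an irreducible admissible representation of $G$ is finite-dimensional and contains exactly one $A$-orbit of characters of $T(F)$. Moreover, induction is a bijection from $\operatorname{Irr}(G_\phi,\chi_\phi)$ onto the irreducible representations containing $\chi_\phi$. This proves the claim for fixed $\phi$. Together with (L), it also proves surjectivity and the claim about temperedness.

Every $x\in\hat G$ belongs to some pair $(r,x)\in G\times_A\hat G$. By (4), conjugating $(\phi,\rho)$ by $x$ conjugates $\kappa\otimes\rho$ by $r$. So $\pi_{\phi,\rho}$ depends only on the conjugacy class of $(\phi,\rho)$.

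Conversely, suppose $\pi_{\phi,\rho}\cong\pi_{\phi',\rho'}$. Then $\chi_\phi$ and $\chi_{\phi'}$ are $A$-conjugate. By (L), we may conjugate so that $\phi=\phi'$, and then $\rho\cong\rho'$. ∎

**Proof of part 2.** Here $G=T(F)\rtimes A$, and the Whittaker datum is trivial. The generic representations are those obtained by extending a character of $T(F)$ trivially over its stabilizer in $A$ and inducing. Since $\lambda=0$, we have $\zeta=1$ and $\kappa(t\rtimes a,x)=\chi_\phi(t)$. So $\rho$ is a representation of $A_\phi$, and $(\kappa\otimes\rho)(t\rtimes a)=\chi_\phi(t)\rho(a)$. This is the trivial extension exactly when $\rho=1$. ∎

Extend $\kappa$ by zero from $P$ to $G\times S_\phi$.

**Proposition 3.** *We have $\operatorname{Ind}_P^{G\times S_\phi}\kappa\cong\bigoplus_\rho\pi_{\phi,\rho}\boxtimes\rho^\vee$. Consequently, for $g\in G$ and $\tilde s\in S_\phi$,*
$$\sum_\rho\operatorname{tr}\rho(\tilde s)\operatorname{tr}\pi_{\phi,\rho}(g)=\sum_{r\in G/T(F)}\kappa(rgr^{-1},\tilde s^{-1}).\tag{6}$$

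*Proof.* First induce to $G_\phi\times S_\phi$. The normal subgroup $T(F)\times S_0$ has finite index and acts on the result by the invariant character (3). So the result is a direct sum of representations $\eta\boxtimes\rho^\vee$, with $\eta\in\operatorname{Irr}(G_\phi,\chi_\phi)$ and $\rho\in\operatorname{Irr}(S_\phi,\zeta)$.

By Frobenius reciprocity, the multiplicity of $\eta\boxtimes\rho^\vee$ is $\dim\operatorname{Hom}_P(\eta,\kappa\otimes\rho)$. This is $1$ if $\eta\cong\kappa\otimes\rho$ and $0$ otherwise. Inducing further to $G\times S_\phi$ gives the first claim.

The elements $(r,1)$, for $r\in G/T(F)$, represent the cosets of $P$ in $G\times S_\phi$. So (6) is Frobenius's formula for the induced character at $(g,\tilde s^{-1})$. ∎

## 5. The endoscopic identity

We show that (6) is part 3 of the theorem. We first recall the definitions of [K22, §§4.8–4.13, 5.2, 5.5] in the case of a torus.

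### Endoscopic data

Write $\tilde s=s\rtimes a^{-1}\in S_\phi$. The endoscopic group is $H=T/J$, where $J=(1-a)T$.

A $z$-pair consists of an extension $H_1\to H$ by an induced torus, and an $L$-embedding of $\hat H\cdot\{\phi(w)\rtimes w: w\in W\}$ into ${}^LH_1$ extending $\hat H\to\hat H_1$. It turns $\phi$ into a parameter $\phi_1=\phi^{\mathfrak z}$ of the torus $H_1$. The map $H_1(F)\to H(F)$, $\gamma\mapsto\bar\gamma$, is onto.

Let $G_a$ be the fibre of $G$ over $a$. The norm $N:G_a\to H(F)$ sends $t\rtimes a$ to the image of $t$.

### The transfer factor

Let $j:T\to U$ be a homomorphism of $F$-tori that kills $Z$. Suppose given

- $v\in Z^1(\mathcal E,Z\to T)$ and $u\in U(\bar F)$ with $j(v)=du$;
- a parameter $\psi$ of $U$ and $s\in\hat{\bar T}$ with $\hat j(\psi)=ds$.

A *presentation* of $(v,u)$ is a triple $(\ell,m,y)\in\Lambda\times M(U)\times T(\bar F)$ such that
$$j\ell=\partial m,\qquad v=z_\ell\,dy,\qquad u=\Phi(m)\,j(y).$$
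One exists: choose $(\ell,y)$ by (T), and then $m$ by Lemma 1(c) for the pair $1\subset U$. The pairing of [K22, §5.2] is by definition
$$\{(v,u),(\psi,s)\}=\frac{s(\ell)}{\langle\psi,m\rangle}.\tag{7}$$
In that paper, $\Phi$ and $z_\ell$ are written $\phi_U$ and $\dot\psi_T(\ell)$. We prove in §6 that (7) is independent of all choices.

Now take $U=T\times_HH_1$ and $j(t)=(t/a(t),1)$. Let $\psi$ be the image of $(\phi^{-1},\phi_1)$ under $\hat T\times\hat H_1\to\hat U$. This is the cocycle $a_S^{-1}$ of [K22, §4.11].

There are no roots, and the virtual representation defining the $\epsilon$-factor is zero. So the only nontrivial term of the Kottwitz–Shelstad factor is $(\Delta_{III}^{\rm new})^{-1}$. For $\gamma\in H_1(F)$ and $g=t\rtimes a\in G_a$ with $N(g)=\bar\gamma$, it is
$$\Delta_{KS}(\gamma,g)=\{(z^{-1},(t,\gamma)),(\psi,s)\}^{-1}.$$
On all other pairs in $H_1(F)\times G$, the factor $\Delta_{KS}$ is zero. The normalized transfer factor is
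$$\Delta(\gamma,g)=\sum_{r\in G/T(F)}\Delta_{KS}(\gamma,rgr^{-1}).$$

Replacing $(z,g)$ by $(z/dy,\,ygy^{-1})$ multiplies the first argument of the pairing by $(dy,j(y))$. This does not affect (7), which justifies the reduction at the start of §3.

**Lemma 4.** *If $g\in G_a$ and $N(g)=\bar\gamma$, then $\Delta_{KS}(\gamma,g)\,\chi_{\phi_1}(\gamma)=\kappa(g,\tilde s^{-1})$.*

*Proof.* Since $z^{-1}=z_{-\lambda}$, there is a presentation $(-\lambda,m,1)$ of $(z^{-1},(t,\gamma))$. Write $m=(\mu,\nu)\in M(T)\oplus M(H_1)$. Then $\mu$ is a chain for $g$, and $\nu$ is a cycle with $\Phi\nu=\gamma$. By (7), (2) and (L),
$$\Delta_{KS}(\gamma,g)=s(\lambda)\,\langle\phi,\mu\rangle^{-1}\langle\phi_1,\nu\rangle=\kappa(g,\tilde s^{-1})\,\chi_{\phi_1}(\gamma)^{-1}.\qquad∎$$

### Proof of part 3

Fix Haar measures on $G$ and $H(F)$. The map $N$ is a translate of the open homomorphism $T(F)\to H(F)$, whose kernel is $J(F)$. So there is a Haar measure on $J(F)$, and hence a measure on each fibre of $N$, such that
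$$\int_{G_a}=\int_{\bar\gamma\in H(F)}\int_{N^{-1}(\bar\gamma)}.$$

Each fibre is a finite union of $T(F)$-conjugacy classes, which are cosets of the open subgroup $(1-a)(T(F))$ of $J(F)$. Restrict the fibre measure to these classes, and extend it by conjugation to the $G$-conjugacy classes meeting $G_a$. This is consistent, because the centralizer of $a$ in $A$ is finite and so preserves Haar measure on $J(F)$. This is the normalization of orbital integrals compatible with the chosen measures.

All elements are strongly regular, and stable orbital integrals on $H_1(F)$ are point values. So the transfer of $f$ is
$$f^{\mathfrak z}(\gamma)=\sum_{\mathcal O}\int_{\mathcal O}\Delta(\gamma,g)f(g)\,dg=\int_{N^{-1}(\bar\gamma)}\Delta_{KS}(\gamma,g)\sum_{r}f(r^{-1}gr)\,dg.$$
Here $\mathcal O$ runs over the conjugacy classes of $G$ meeting $G_a$, and $r$ runs over representatives of $G/T(F)$. Using Lemma 4, we obtain
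$$\begin{aligned}
S\Theta_{\phi_1}(f^{\mathfrak z})&=\int_{H(F)}\chi_{\phi_1}(\gamma)f^{\mathfrak z}(\gamma)\,d\bar\gamma\\
&=\int_{G_a}\kappa(g,\tilde s^{-1})\sum_r f(r^{-1}gr)\,dg\\
&=\int_G f(g)\sum_r\kappa(rgr^{-1},\tilde s^{-1})\,dg.
\end{aligned}$$
By (6), this equals $\sum_\rho\operatorname{tr}\rho(\tilde s)\operatorname{tr}\pi_{\phi,\rho}(f)$. The Kottwitz sign of a torus is $1$, so this is the conjectured identity. ∎

The functions $\operatorname{tr}\rho$ on $S_\phi$ are linearly independent. Hence part 3 determines the character of each $\pi_{\phi,\rho}$, which proves the uniqueness statement.

## 6. Independence of choices

**Proposition 5.** *The value (7) depends neither on the presentation nor on the auxiliary data of §2.*

*Proof.* **The presentation.** By additivity, it suffices to show that any presentation $(\ell,m,y)$ of $(1,1)$ gives the value $1$. Here $z_\ell=d(y^{-1})$. So Lemma 1(c) gives $n\in M(T)$ with $\partial n=\ell$ and $\Phi n=y^{-1}$. Then $m$ and $jn$ have the same images under $\partial$ and $\Phi$. By Lemma 1(c) and (1),
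$$\langle\psi,m\rangle=\langle\psi,jn\rangle=\langle ds,n\rangle=s(\ell).$$

**The data.** Let $\Phi'$ and $z'_\ell$ come from a second set of data. Identify the two models of $\mathcal E$ by any isomorphism of extensions. By (T), $z_\ell$ and $z'_\ell$ are cohomologous. The maps $\Phi$ and $\Phi'$ agree on cycles, where both are the reciprocal of the transfer.

We may assume $(v,u)=(z_\ell,\Phi m)$ with $j\ell=\partial m$. Write $m=\sum_{i\in I}\xi_i[w_i]$, with $I$ finite. Adding a cycle to $m$ multiplies both pairings by the same number. This settles the case $F=\mathbb C$, where $\ell=0$ and every chain is a cycle. For $F=\mathbb R$, it lets us assume that $m=\xi[w]$ is a single term with $w\notin W_{\mathbb C}$.

Choose $K$ in the first tower splitting $T$ and $U$. If $F=\mathbb R$, take $K=\mathbb C$. If $F$ is $p$-adic, take $K$ so large that $\psi$ is trivial on the inertia subgroup of $W_K$; this is possible by continuity of $\psi$.

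*The universal example.* Put $R=\mathbb Z[\operatorname{Gal}(K/F)]$. Define a torus $U_0$ and a pair $Z_0\subset T_0$ by
$$X_*(U_0)=\bigoplus_{i\in I}R\,\epsilon_i,\qquad X_*(T_0/Z_0)=R/\mathbb ZN_{K/F},\qquad X_*(T_0)=|Z|\cdot X_*(T_0/Z_0).$$
Then $U_0(F)=(K^\times)^I$. The torus $T_0$ is anisotropic, so $T_0(F)$ is compact.

Let $\ell_0$ be the class of $1\in R$, and let $m_0=\sum_i\epsilon_i[w_i]$. Define homomorphisms by their effect on cocharacters:
$$\alpha:T_0\to T,\ \ \ell_0\mapsto\ell;\qquad \beta:U_0\to U,\ \ \epsilon_i\mapsto\xi_i;\qquad j_0:T_0\to U_0,\ \ \ell_0\mapsto\partial m_0.$$
They are well defined because $\ell$ and $\partial m_0$ have norm zero and $|Z|\ell\in X$. We have $\alpha(Z_0)\subset Z$, $\ j_0(Z_0)=1$, and $j\alpha=\beta j_0$.

Write $z_{\ell_0}=z'_{\ell_0}\,dy_0$. By Lemma 1(b), the element
$$b=\Phi(m_0)\,\Phi'(m_0)^{-1}j_0(y_0)^{-1}$$
lies in $U_0(F)$. Applying $\alpha$ and $\beta$ gives
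$$v=z'_\ell\,d(\alpha y_0),\qquad u=\Phi'(m)\,\beta(b)\,j(\alpha y_0).$$
By (L), the second pairing is therefore the first multiplied by $\chi_\psi(\beta b)$. We must show that $\chi_\psi(\beta b)=1$.

*The element $b$ is bounded.* By the finiteness in (T), we have $k\ell_0=\partial n$ for some $k\ge1$ and $n\in M(T_0)$. The maps $\Phi$ and $\Phi'$ agree on the cycle $km_0-j_0n$. Hence
$$b^k=j_0\big(\Phi(n)\,\Phi'(n)^{-1}y_0^{-k}\big).$$
By Lemma 1(b), the argument of $j_0$ lies in the compact group $T_0(F)$. So every coordinate $b_i\in K^\times$ of $b$ has absolute value $1$.

*The real case.* Here $j_0(T_0(\mathbb R))$ is the whole unit circle in $U_0(\mathbb R)=\mathbb C^\times$. So $\beta b\in j(T(\mathbb R))$. The character $\chi_\psi$ is trivial on this group, since $\chi_\psi\circ j=\chi_{ds}=1$.

*The $p$-adic case.* Each unit $b_i$ is the image of an element $\omega_i$ of the inertia subgroup of $W_K$. Then $h(\sigma,\omega_i)=\sigma(b_i)$, so $\Phi$ sends the cycle $\sum_i\epsilon_i[\omega_i]$ to $b^{-1}$. By (L) and the choice of $K$,
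$$\chi_\psi(\beta b)=\prod_i\psi(\omega_i)(\xi_i)=1.\qquad∎$$

Now apply Lemma 4 to the $z$-pair with $H_1=H$ and $\phi_1=1$. It expresses every value of $\kappa$ as a value of the pairing:
$$\kappa\big(t\rtimes a,(s\rtimes a^{-1})^{-1}\big)=\{(z^{-1},t),(\phi^{-1},s)\}^{-1}.\tag{8}$$
So $\kappa$ is independent of the auxiliary data and of the choice of $(\lambda,y)$ in §3. The same then holds for the isomorphism (5) and for $\pi_{\phi,\rho}$. This completes the proof of the theorem.

**Remark.** The isomorphism (5) is the one constructed by Kaletha. Choose sections $a\mapsto g_a\in G_\phi$ and $a\mapsto x_a\in S_\phi$, with $g_1=1$. By (8), the isomorphism of [K22, §8.2] sends $[g_a]$ to
$$\chi_\phi(g_{a^{-1}}g_a)\,\kappa(g_{a^{-1}},x_a^{-1})^{-1}\,[x_a].$$
Since $\kappa$ is a character, this equals $\kappa(g_a,x_a)[x_a]$.

## References

[D] P. Dillery, *Generalized Tate–Nakayama duality for complexes of tori over local function fields*, arXiv:2611.31675.

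[Fu] R. Fu, *Two categorifications of the local Langlands correspondence for tori*, arXiv:2511.07478.

[K16] T. Kaletha, *Rigid inner forms of real and $p$-adic groups*, Ann. of Math. (2) **184** (2016), 559–632.

[K22] T. Kaletha, *On the local Langlands conjectures for disconnected groups*, arXiv:2210.02519.

[KM] T. Kaletha and P. Mezo, *On the refined local Langlands conjecture for discrete $L$-parameters of inner forms of quasi-split disconnected real reductive groups*, arXiv:2605.06922.

[KS] R. Kottwitz and D. Shelstad, *Foundations of twisted endoscopy*, Astérisque **255** (1999).

[La] R. P. Langlands, *Representations of abelian algebraic groups*, Pacific J. Math. **181** (1997), 231–250.

[Lu] Y. Luo, *On the multiplicity formula for discrete automorphic representations of disconnected tori*, arXiv:2312.16389.

[Zh] X. Zhu, *Coherent sheaves on the stack of Langlands parameters*, arXiv:2008.02998.
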